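\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\Gbar}{\overline G}
\newcommand{\ot}{\otimes}
\newcommand{\filt}{^{\mathrm{filt}}}
\newcommand{\dmod}{\text{\rm -mod}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Asymp}{Asymp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tor}{Tor}
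\DeclareMathOperator{\Spe}{Sp}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title{A short proof of the asymptotics theorem\\ for matrix coefficient $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ben-Zvi and Ganev identifies the associated graded of a matrix
coefficient $D$-module on a reductive group $G$ with a Beilinson--Bernstein
localization on the horocycle space. We give a short proof. The Rees algebra of
$D_G$ lies between two algebras that define the same sheaf on the nondegenerate
Vinberg semigroup, so every functor in the theorem is an extension of scalars.
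An example for $\mathrm{SL}_2$ shows that filtered modules must be understood
here as Rees modules, with torsion allowed. We also prove the accompanying
comparison with Verdier specialization, in the form in which it is true.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is a short proof of the main theorem of Ben-Zvi and Ganev
\cite{BG}, which describes at infinity the differential equations satisfied by
matrix coefficients. The proof occupies Sections~\ref{sec:lemma}
and~\ref{sec:proof}. It consists of one lemma and the associativity of tensor
products. The sections after these concern the limits of the statement and its
supplement on Verdier specialization.

\subsection{Localization and matrix coefficients}

Let $G$ be a connected complex reductive group with Lie algebra $\g$, and let
$HN$ and $HN^-$ be opposite Borel subgroups with common torus $H$. Put
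$U=U\g\ot U\g$. An action of $G\times G$ on a smooth variety $X$ differentiates
to a homomorphism $\mu:U\to D_X=\Gamma(X,\D_X)$, and hence gives a functor
\[ \Loc_X:U\dmod\longrightarrow D(X),\qquad M\longmapsto \D_X\ot_U M. \]
For $X=G$ it produces the equations of matrix coefficients. For the horocycle
space
\[ \Y=G/N\times_H N^-\backslash G \]
it is Beilinson--Bernstein localization in both factors, and takes values in the
category $D_H(\Y)$ of weakly $H$-equivariant $D$-modules.

Both $G$ and $\Y$ are fibers of a smooth family $\pi:\V\to\A^r$, the
nondegenerate part of the Vinberg semigroup. Write $\D_\pi$ for its sheaf of
relative differential operators, $D_H(\pi)$ for the category of weakly
$H$-equivariant $\D_\pi$-modules, and $\Loc_\pi(M)=\D_\pi\ot_U M$.

\subsection{The asymptotics theorem}

The Peter--Weyl decomposition filters $\cO(G)$ and $D_G$ by the weight lattice.
A filtered $D$-module on $G$ spreads out over $\V$ by the Rees construction
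$\rho$. If $\zeta$ denotes restriction to $\Y$, then $\Asymp=\zeta\circ\rho$ is
the functor of passing to the associated graded.

\begin{theorem}[{\cite[Theorem 4.11]{BG}; see Section~\ref{sec:proof}}]\label{thm:main}
The functor $\Loc_G$ lifts to $D(G)\filt$, and the following diagram commutes up
to natural isomorphism:
\[
\xymatrix@C=4em{
 & U\dmod \ar[dl]_{\Loc_\Y}\ar[d]^{\Loc_\pi}\ar[dr]^{\Loc_G} & \\
 D_H(\Y) & D_H(\pi)\ar[l]^{\zeta} & D(G)\filt \ar[l]^{\rho} }
\]
In particular, $\Asymp(\Loc_G M)\simeq\Loc_\Y M$ for every $U$-module $M$.
\end{theorem}

What has to be shown is that the Rees algebra $\bD$ of $D_G$ defines the sheaf
$\D_\pi$ on $\V$. In \cite{BG} this is reached by determining all relative
derivations of a Rees algebra (Proposition 3.9), constructing and comparing two
filtrations on $D_G$ (Propositions 4.8 and 4.9, Corollary 4.10), and appealing
to the generation of $\bD$ by functions and derivations (Lemma 3.11). None of
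these steps is needed. The algebra $\bD$ evidently contains the operators coming
from $U$, and evidently consists of relative differential operators. These lower
and upper bounds agree on $\V$, because the fibers of $\pi$ are orbits.

\begin{rmk}\label{rmk:filtered}
The lift in the theorem is the one constructed in \cite[Proposition 3.13]{BG},
with pieces $(D_G)_{\le\lambda}\ot_U M$. The maps between these pieces need not
be injective. We therefore take $D(G)\filt$ to be the category of graded
$\bD$-modules. Modules filtered by \emph{subspaces}, as in
\cite[Definition 3.3]{BG}, form a full subcategory. This reading is forced: if
only that subcategory is allowed, the theorem is false for every choice of lift
(Section~\ref{sec:sl2}).
\end{rmk}

\subsection{Verdier specialization}

The introductory statement \cite[Theorem 1.3]{BG} adds that $\Asymp$ agrees with
Verdier specialization $\Spe$ on holonomic localizations. As in
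\cite[\S\S1.5, 6.2]{BG}, we take $G$ adjoint for this purpose, and define $\Spe$
as the associated graded for the Kashiwara--Malgrange filtrations along all the
boundary divisors of the wonderful compactification $\Gbar$.

\begin{theorem}[Propositions~\ref{prop:V}, \ref{prop:Sp} and~\ref{prop:nonres}]\label{thm:verdier}
Let $G$ be adjoint.
\begin{enumerate}
\item The $V$-filtration on $D_G$ is the filtration induced by the Peter--Weyl
filtration of $\cO(G)$.
\item If $\Loc_G M$ is holonomic, its Kashiwara--Malgrange filtration makes it
an object of $D(G)\filt$, and $\Asymp$ of this object is naturally
$\Spe(\Loc_G M)$.
\item If in addition $M$ is finitely generated with nonresonant generalized
infinitesimal character, then $\Spe(\Loc_G M)\simeq\Loc_\Y M$, for a suitable
normalization of the exponents.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are the comparison made in \cite[\S6.2]{BG}, for the modules
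that the theorem concerns. The compatibility of filtrations in (2) is stated
there without proof. The filtration in (2) is in general different from that of
Theorem~\ref{thm:main}, and the further conclusion of \cite[\S1.2]{BG}, that
$\Spe(\Loc_G M)\simeq\Loc_\Y M$ whenever $\Loc_G M$ is holonomic, is false by
the example of Section~\ref{sec:sl2}. Part (3) is what we prove in its place.

\subsection{Relation to earlier work}

Theorem~\ref{thm:main}, and the idea that it expresses a compatibility between
induction and the Rees construction, are due to Ben-Zvi and Ganev. We know of no
proof other than theirs. The geometry we use is due to Vinberg \cite{Vi} and
De~Concini--Procesi \cite{DP}. On $\Gbar$, the homogeneity of the fibers of
$\pi$ becomes log homogeneity in the sense of Brion \cite{Br}. The consequence
that $U$ generates the logarithmic differential operators over $\cO_{\Gbar}$ is
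known: see Sagatov \cite{Sa} and the remark closing \cite[\S1.2]{BG}. Our
contribution is the observation that this fact replaces the whole analysis of
the Rees algebra.

In Section~\ref{sec:verdier}, the use of the center of $U\g$ to control the
$V$-filtration follows the idea of Bezrukavnikov--Finkelberg--Ostrik
\cite[\S6]{BFO}. Related computations of nearby cycles appear in
\cite{ENV,GIT}. The argument for part (2) is of the kind used for $D$-modules
without slopes \cite{Ko}, and nonresonance is the classical condition on
characteristic exponents, as in Kashiwara--Oshima \cite{KO}.

\section{Preliminaries}

All varieties are complex, and all $D$-modules are quasi-coherent left modules.

\subsection{Relative differential operators}

We use two textbook facts \cite[\S\S16.8, 16.11]{EGA}.
\begin{itemize}
\item[(D1)] For a smooth morphism $f:X\to B$, the sheaf $\D_f$ of
$\cO_B$-linear differential operators is
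$\bigoplus_{\mathbf k}\cO_X\,\partial^{\mathbf k}$ in \'etale coordinates along
the fibers. Hence it is generated by $\cO_X$ and the relative tangent sheaf
$\Theta_f$, and its restriction to a fiber $F$ is $\D_F$.
\item[(D2)] Let $S\to R$ be a map of finitely generated commutative
$\C$-algebras, and let $\Diff_S(R)$ be the algebra of $S$-linear differential
operators on $R$. The quasi-coherent sheaf attached to the left $R$-module
$\Diff_S(R)$ is the sheaf of $S$-linear differential operators on $\Spec R$. No
smoothness is required.
\end{itemize}

\subsection{The Vinberg semigroup}

Let $\Lambda$ be the character lattice of $H$ and $\alpha_1,\dots,\alpha_r$ the
simple roots. Write $\nu\le\lambda$ if $\lambda-\nu\in\sum_i\Z_{\ge0}\alpha_i$.
For dominant $\nu$, let $A_\nu\subset A=\cO(G)$ be the space of matrix
coefficients of the irreducible representation of highest weight $\nu$. Put
\[
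A_{\le\lambda}=\bigoplus_{\nu\le\lambda}A_\nu,\qquad
R=\bigoplus_{\lambda\in\Lambda}A_{\le\lambda}z^\lambda\subset A\ot\C[\Lambda],
\qquad S=\C[z^{\alpha_1},\dots,z^{\alpha_r}]\subset R .
\]
The Vinberg semigroup is the affine variety $\Spec R$. It carries an action of
$G\times G\times H$, with $H$ acting through the grading. Its nondegenerate, or
semistable, locus $\V$ is an invariant open subset with the following property
(\cite{Vi}; see also \cite[Appendix D]{DG}).
\begin{itemize}
\item[(V)] The map $\pi:\V\to\Spec S=\A^r$ is smooth, each fiber is a single
$G\times G$-orbit, and $\pi^{-1}(0)=\Y$.
\end{itemize}

\subsection{Filtered $D$-modules}

Define
\[
D_{\le\lambda}=\{P\in D_G: P(A_{\le\nu})\subset A_{\le\nu+\lambda}
\text{ for all }\nu\},\qquad
\bD=\bigoplus_{\lambda\in\Lambda}D_{\le\lambda}z^\lambda .
\]
Since $U$ preserves each $A_\nu$, we have
$A_{\le\lambda}\,\mu(U)\subset D_{\le\lambda}$. In particular the graded algebra
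$\bD$ contains $R$ and receives a map from $U$ in degree zero. Moreover
$D_G=\bigoplus_\gamma\bigcup_{\lambda\in\gamma}D_{\le\lambda}$, where $\gamma$
runs over the cosets of the root lattice. Indeed $D_G=A\,\mu(U)$, and
$D_{\le\lambda}$ shifts the grading of $A$ by cosets by the class of $\lambda$.

\begin{definition}
An object of $D(G)\filt$ is a graded $\bD$-module $\bM=\bigoplus_\lambda
M_\lambda$. Its underlying $D_G$-module is obtained by setting $z=1$:
\[
D_G\ot_\bD\bM=\bigoplus_\gamma\ \varinjlim_{\lambda\in\gamma}M_\lambda ,
\]
with transition maps $z^{\alpha_i}$. We put $\rho(\bM)=\cO_\V\ot_R\bM$, the
restriction to $\V$ of the $H$-equivariant sheaf on $\Spec R$ defined by $\bM$.
\end{definition}

Filtrations by subspaces are the objects on which all $z^{\alpha_i}$ are
injective. The sheaf $\Asymp(\bM)=\zeta\rho(\bM)$ on $\Y$ is the one defined by
$\gr\bM=\bM/\sum_i z^{\alpha_i}\bM$.

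\section{Localization along the Vinberg degeneration}

\subsection{The sheaf of the Rees algebra}\label{sec:lemma}

\begin{lemma}\label{lem:key}
The action of $\bD$ on $R$ induces an isomorphism $\cO_\V\ot_R\bD\simeq\D_\pi$.
\end{lemma}

\begin{proof}
An element $Pz^\lambda\in\bD$ acts on $R$ by
$fz^\nu\mapsto P(f)z^{\nu+\lambda}$. This is an $S$-linear differential
operator, being the restriction of one on $A\ot\C[\Lambda]$. The action is
faithful, since it is graded and the $A_{\le\nu}$ span $A$. Thus
\[ R\,\mu(U)\ \subset\ \bD\ \subset\ \Diff_S(R). \]
Applying the exact functor $\cO_\V\ot_R-$ and using (D2), we get
\[ \cO_\V\,\mu(U)\ \subset\ \cO_\V\ot_R\bD\ \subset\ \D_\pi . \]
By the Leibniz rule, $\cO_\V\,\mu(U)$ is a subalgebra of $\D_\pi$. The fibers of
$\pi$ are orbits, so the vector fields $\mu(\g\oplus\g)$ span the vector bundle
$\Theta_\pi$ at every point. This subalgebra therefore contains $\cO_\V$ and
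$\Theta_\pi$, and it equals $\D_\pi$ by (D1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:key},
\[ \rho(\bM)=(\cO_\V\ot_R\bD)\ot_\bD\bM=\D_\pi\ot_\bD\bM, \]
so $\rho$ takes values in $D_H(\pi)$. By (D1), the functor
$\zeta=\cO_\Y\ot_{\cO_\V}-$ maps $D_H(\pi)$ to $D_H(\Y)$ and sends $\D_\pi$ to
$\D_\Y$. This identification respects the maps from $U$, since $\Y\subset\V$ is
invariant under $G\times G$.

For a $U$-module $M$, placed in degree zero, the graded module $\bD\ot_U M$ has
underlying $D_G$-module $D_G\ot_U M$. As $G$ is affine, it is a lift of
$\Loc_G M$. Finally,
\[
\rho(\bD\ot_U M)=\D_\pi\ot_\bD\bD\ot_U M=\Loc_\pi M,\qquad
\zeta(\D_\pi\ot_U M)=\D_\Y\ot_U M=\Loc_\Y M .
\]
These identifications are natural in $M$ and $H$-equivariant. \qed

\begin{rmk}
The proof works unchanged if $\bD$ is replaced by $R\,\mu(U)$, the Rees algebra
of the filtration $A_{\le\lambda}\,\mu(U)$. So the theorem holds for both
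filtrations of \cite[Definition 4.7]{BG}, and they need not be compared.
Restricting to the other fibers of $\pi$ gives the partial asymptotics of
\cite[Proposition 5.2]{BG}.
\end{rmk}

\begin{rmk}
The spanning property used in Lemma~\ref{lem:key} follows already from the
evident homogeneity of $\Y$. The locus where it fails is closed, invariant under
$G\times G\times H$, and disjoint from $\Y$. Its image in the wonderful
compactification $\V/H$ is then closed, invariant, and disjoint from the unique
closed orbit $\Y/H$, so it is empty.
\end{rmk}

\subsection{An example for $\mathrm{SL}_2$}\label{sec:sl2}

\begin{prop}\label{prop:example}
For $G=\mathrm{SL}_2$ or $\mathrm{PGL}_2$ there is a $U$-module $M$ of length
two with $\Loc_G M=0$ in $D(G)$ and $\Loc_\Y M\neq0$.
\end{prop}

\begin{proof}
Here $\Y$ is the variety of rank one matrices
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, taken up to sign
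for $\mathrm{PGL}_2$. The function $y=b/a$ on $\Y_a=\{a\ne0\}$ depends only on
the row space. So $\g\oplus0$ kills $\C[y]$, while $0\oplus\g$ acts on it
through the span of $\partial_y$, $y\partial_y$, $y^2\partial_y$. Let $M=\C[y]$.
The inclusion $M\subset\cO(\Y_a)$ induces a nonzero map
$(\Loc_\Y M)|_{\Y_a}\to\cO_{\Y_a}$, so $\Loc_\Y M\ne0$.

Let $e\in0\oplus\g$ be the element acting as $\partial_y$. On $G$, the vector
field $\mu(e)$ is an $\cO(G)$-linear combination of the fields $\mu(\g\oplus0)$.
Hence $1\ot em=\mu(e)\ot m=0$ in $D_G\ot_U M$ for all $m$. Since $eM=M$, we get
$\Loc_G M=0$.
\end{proof}

The zero module has only the zero filtration by subspaces, which justifies
Remark~\ref{rmk:filtered}. It is also regular holonomic with zero
specialization, so $\Spe(\Loc_G M)\not\simeq\Loc_\Y M$.

\begin{rmk}
One can always filter $\Loc_G M$ by the \emph{images} of the spaces
$D_{\le\lambda}\ot_U M$. This divides $\bD\ot_U M$ by the elements killed by a
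monomial in the $z^{\alpha_i}$. By Theorem~\ref{thm:main} and the exactness of
$\rho$, the resulting sheaf on $\V$ is $\Loc_\pi M$ modulo its torsion of the
same kind. So the diagram commutes with a filtration by subspaces exactly for
those $M$ for which $\Loc_\pi M$ has no such torsion.
\end{rmk}

\section{Comparison with Verdier specialization}\label{sec:verdier}

This section proves Theorem~\ref{thm:verdier}. From now on $G$ is adjoint.

\subsection{The $V$-filtration on differential operators}

Let $j:G\to\Gbar$ be the wonderful compactification, with boundary divisors
$Z_1,\dots,Z_r$. For any weight $\lambda$, write $\lambda=\sum\lambda_i\alpha_i$,
and for $\lambda\in\Lambda$ put $Z_\lambda=\sum\lambda_iZ_i$. We use the
following classical facts \cite{DP,Vi}.
\begin{itemize}
\item $\Gbar$ is covered by affine spaces, which we call charts, with
coordinates $t_1,\dots,t_r,x_1,x_2,\dots$ such that $Z_i=\{t_i=0\}$.
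\item The projection $G\times H\to G$ extends to an $H$-torsor $p:\V\to\Gbar$,
and $p^{-1}(Z_i)$ is the divisor of $z^{\alpha_i}$. Thus
$p_*\cO_\V=\bigoplus_\lambda\cO(Z_\lambda)z^\lambda$, and $\Y$ is the normal
bundle of $\bigcap_iZ_i$ with its coordinate hyperplanes removed.
\item $\Gamma(\Gbar,\cO(Z_\lambda))=A_{\le\lambda}$ \cite[Theorem 8.3]{DP}; that
is, $\cO(\V)=R$.
\end{itemize}
Let $V_\lambda\D\subset j_*\D_G$ be the sheaf of operators carrying $\cO(Z_\nu)$
into $\cO(Z_{\nu+\lambda})$ for all $\nu$. Then $V_\lambda\D=\cO(Z_\lambda)\cE$,
where $\cE=V_0\D$ is the sheaf of logarithmic differential operators. In a
chart, $\cE$ is generated by functions, the $\partial_{x_k}$, and the
$\theta_i=t_i\partial_{t_i}$. It is noetherian, $t_i\cE=\cE t_i$, and $\theta_i$
is central modulo $t_i\cE$.

We need one criterion of regularity:
\begin{equation}\label{eq:regular}
\text{a rational section of $\D_\pi$ is regular wherever it maps $R$ into $\cO_\V$.}
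\end{equation}
Indeed, the coordinates in (D1) can be chosen in $R$, and the coefficients of an
operator are recovered inductively from its values on monomials in them.

\begin{prop}\label{prop:V}
We have $p_*\D_\pi=\bigoplus_\lambda V_\lambda\D\,z^\lambda$ and
$\Gamma(\Gbar,V_\lambda\D)=D_{\le\lambda}$.
\end{prop}

\begin{proof}
Over $G$, the sections of $p_*\D_\pi$ of degree $\lambda$ are the $Pz^\lambda$
with $P\in\D_G$. By \eqref{eq:regular}, such a section extends over the boundary
if and only if it preserves $p_*\cO_\V$, which means $P\in V_\lambda\D$. For
$P\in D_G$ it extends everywhere if and only if it maps $R$ into $\cO(\V)=R$,
which means $P\in D_{\le\lambda}$.
\end{proof}

\subsection{The indicial equation}

Let $\fZ\subset U$ be the center of the second factor. An element $c\in\fZ$ acts
on $A_\nu$ by a scalar $c(\nu)$. By Harish-Chandra's theorem, this identifies
$\fZ$ with the polynomials in $\nu$ invariant under the shifted action
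$w\cdot\nu$ of the Weyl group $W$. So there are monic polynomials
$q_i\in\fZ[s]$ given by
\[ q_i(s)(\nu)=\prod_{w\in W}\bigl(s+(w\cdot\nu)_i\bigr). \]
Given an ideal $J\subset\fZ$ of finite codimension, let $b_i\in\C[s]$ be the
minimal polynomial of $s$ in the finite-dimensional algebra $\fZ[s]/(J,q_i)$.
Its roots are the numbers $-(w\cdot\nu)_i$, with $\nu$ a zero of $J$.

\begin{lemma}\label{lem:indicial}
Let $M$ be a $U$-module killed by $J$. In a chart, let $\cB$ be a quotient ring
of $\cE/t_i\cE$. Then $b_i(\theta_i)$ kills $\Tor^U_k(\cB,M)$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Write $q_i=\sum_l c_ls^l$ and put $Q=\sum_l\theta_i^l\mu(c_l)$. A function
$f\in A_\nu$ is a section of $\cO(Z_\nu)$, and
$Qf=\prod_w(\theta_i+(w\cdot\nu)_i)f$. Every factor preserves $\cO(Z_\nu)$, and
the factor $\theta_i+\nu_i$ maps it into $t_i\cO(Z_\nu)$. So $t_i^{-1}Q$ maps
$R$ into $\cO_\V$ over the chart. By \eqref{eq:regular} and
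Proposition~\ref{prop:V}, $Q\in t_i\cE$.

Let $s$ act on $\cB$ by the central element $\theta_i$, and $\fZ$ by right
multiplication. This action of $\fZ[s]$ is right $U$-linear, and $q_i$ acts by
zero. On $\Tor$, a central element of $U$ acts in the same way through either
argument, so there $J$ acts by zero as well.
\end{proof}

\subsection{Holonomic localizations}

Fix sets of representatives $\tau_1,\dots,\tau_r\subset\C$ for $\C/\Z$. Let
$\cE_i\supset\cE$ be the subalgebra of $\D_{\Gbar}$ generated by functions and
vector fields tangent to $Z_i$. Let $\cM$ be a holonomic module on $G$, and put
$\cN=j_*\cM$. By the theorem of Kashiwara and Malgrange (\cite{Ka},
\cite[\S4]{MM}), $\cN$ has a unique exhaustive increasing filtration
$(V^i_n)_{n\in\Z}$ by coherent $\cE_i$-modules such that, in each chart:
\begin{itemize}
\item $\partial_{t_i}V^i_n\subset V^i_{n+1}$ and $t_iV^i_n\subset V^i_{n-1}$,
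the latter being an equality for $n\ll0$;
\item on $V^i_n/V^i_{n-1}$, the operator $\theta_i$ satisfies a polynomial with
roots in $\tau_i-n$.
\end{itemize}
Put $V_\lambda\cN=\bigcap_iV^i_{\lambda_i}$. Then
$\gr\cN=\bigoplus_\lambda V_\lambda\cN/\sum_iV_{\lambda-\alpha_i}\cN$ defines a
$D$-module on the normal bundle of $\bigcap_iZ_i$. Its restriction to $\Y$ is,
by definition, $\Spe(\cM)$.

\begin{prop}\label{prop:Sp}
Suppose that $\cM=\Loc_G M$ is holonomic. Then
$V_\lambda\cN=\cO(Z_\lambda)V_0\cN$. The subspaces $\Gamma(\Gbar,V_\lambda\cN)$
of $\Gamma(G,\cM)$ form an object $\bM$ of $D(G)\filt$, and
$\Asymp(\bM)=\Spe(\cM)$.
\end{prop}

\begin{proof}
The algebra $\fZ$ acts on $M$, hence on $\cM$ by $D$-module endomorphisms. The
endomorphism algebra of a holonomic module is finite-dimensional, so an ideal
$J$ of finite codimension kills $1\ot M\subset\Gamma(G,\cM)$. Choose a finitely
generated $U$-submodule $M'\subset1\ot M$ that generates $\cM$, and put
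$\cL=\cE M'\subset\cN$.

Work in a chart and fix $i$. Lemma~\ref{lem:indicial} with $k=0$ gives
$b_i(\theta_i)\cL\subset t_i\cL$. Let $\cL_i=\bigcup_u u\cL$, where $u$ runs
over the Laurent monomials in the $t_l$ with $l\ne i$. The $t_i^k\cL_i$, for
$k\in\Z$, are $\cE_i$-modules exhausting $\cN$.

Each $t_i^k\cL_i$ contains some $V^i_n$, because $V^i_n$ is finitely generated
and $V^i_{n-1}=t_iV^i_n$ for $n\ll0$. Conversely, each $V^i_n$ contains some
$t_i^k\cL_i$. To see this, choose $n_0$ such that $b_i$ has no root in
$\tau_i-n$ for $n>n_0$. The finitely generated $\cE$-module $u\cL$ lies in some
$V^i_n$, and then $b_i(\theta_i)u\cL\subset t_iu\cL\subset V^i_{n-1}$. If
$n>n_0$, this forces $u\cL\subset V^i_{n-1}$. Hence $\cL_i\subset V^i_{n_0}$,
and $t_i^k\cL_i\subset V^i_{n_0-k}$ for $k\ge0$.

It follows that
\begin{equation}\label{eq:KM}
V^i_n=\left\{m\in\cN:\
\begin{array}{l}
\text{for every $k$, there is a nonzero polynomial $h$}\\
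\text{with roots in $\tau_i-n+\Z_{\ge0}$ and $h(\theta_i)m\in t_i^k\cL_i$}
\end{array}\right\}.
\end{equation}
Indeed, a suitable such $h(\theta_i)$ carries $V^i_n$ into any given $V^i_{n'}$,
and every such $h(\theta_i)$ is injective on $\cN/V^i_n$. Formula \eqref{eq:KM}
shows that $t_iV^i_n=V^i_{n-1}$, and that $t_lV^i_n=V^i_n$ for $l\neq i$. Thus
$V_\lambda\cN=\cO(Z_\lambda)V_0\cN$. Since each $V_\nu\cN$ is an $\cE$-module,
$V_\lambda\D\cdot V_\nu\cN\subset V_{\lambda+\nu}\cN$. By
Proposition~\ref{prop:V}, $\bM$ is an object of $D(G)\filt$.

As $p$ is affine, the graded $p_*\D_\pi$-module
$\bigoplus_\lambda V_\lambda\cN\,z^\lambda$ equals $p_*\cF$ for an object $\cF$
of $D_H(\pi)$. We have $\Gamma(\V,\cF)=\bM$ and $p_*\zeta\cF=\gr\cN$. A
quasi-coherent sheaf on an open subset of $\Spec R$ is the restriction of the
sheaf attached to its $R$-module of sections. So $\cF=\rho(\bM)$, and
$\Asymp(\bM)=\zeta\cF=\Spe(\cM)$.
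\end{proof}

\subsection{Nonresonant infinitesimal characters}

Call $\nu\in\Lambda\ot\C$ \emph{nonresonant} if, for each $i$, no two of the
numbers $(w\cdot\nu)_i$ differ by a nonzero integer. This excludes countably
many hyperplanes. For such $\nu$, we choose $\tau_i$ to contain all the numbers
$-(w\cdot\nu)_i$.

\begin{prop}\label{prop:nonres}
Let $M$ be a finitely generated $U$-module with holonomic localization. Suppose
that $M$ is killed by a power $J$ of the maximal ideal of $\fZ$ at a nonresonant
$\nu$. Then $\Spe(\Loc_G M)\simeq\Loc_\Y M$.
\end{prop}

\begin{proof}
Put $\cL=\cE\ot_U M$, and work in a chart. We claim that $t_i$ is injective on
$\cL$, and on $\cL/t_l\cL$ for $l\ne i$. Let $\cB$ be $\cE$ or $\cE/t_l\cE$
accordingly, let $\cK=\cB\ot_U M$, and let $T$ be the kernel of $t_i$ on $\cK$.
The sequence
\[ 0\to\cB\xrightarrow{\ t_i\ }\cB\to\cB/t_i\cB\to0 \]
presents $T$ as a quotient of $\Tor_1^U(\cB/t_i\cB,M)$. Since
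$\theta_it_i=t_i(\theta_i+1)$, Lemma~\ref{lem:indicial} gives
\[
b_i(\theta_i+1)\,T=0,\qquad
b_i(\theta_i-k)\,t_i^k\cK\subset t_i^{k+1}\cK\quad(k\ge0).
\]
By nonresonance, $b_i(s+1)$ and $b_i(s-k)$ are coprime. Induction on $k$ gives
$T\subset t_i^k\cK$ for all $k$. As $\cK$ is noetherian, the kernels of the
powers of $t_i$ stabilize, so $T\cap t_i^k\cK=0$ for large $k$. This proves the
claim.

Thus $\cL$ embeds in $\cL[t_1^{-1},\dots,t_r^{-1}]=\cN$, and can serve as the
module $\cL$ in the preceding proof. The eigenvalues of $\theta_i$ on
$t_i^k\cL_i/t_i^{k+1}\cL_i$ lie in $\tau_i+k$, so \eqref{eq:KM} gives
$V^i_0=\cL_i$. The claim also gives $\cL\cap t_i\cL_i=t_i\cL$. Now let
$m\in\bigcap_i\cL_i$, and let $u$ be a monomial in $t_1,\dots,t_r$ of least
degree with $um\in\cL$. If $t_i$ divided $u$, then $um$ would lie in
$\cL\cap t_i\cL_i=t_i\cL$, contrary to minimality. So $u=1$, and $V_0\cN=\cL$.

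By Propositions~\ref{prop:V} and~\ref{prop:Sp},
\[
p_*\Loc_\pi M=\bigoplus_\lambda\bigl(\cO(Z_\lambda)\ot\cL\bigr)z^\lambda
=\bigoplus_\lambda V_\lambda\cN\,z^\lambda .
\]
Setting all $z^{\alpha_i}$ equal to zero gives $\Loc_\Y M\simeq\Spe(\Loc_G M)$.
\end{proof}

\end{document}
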